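\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\oM}{\overline{M}}
\newcommand{\wmu}{\widetilde{\mu}}
\newcommand{\wnu}{\widetilde{\nu}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Quantum length of all smooth curves]{Quantum length of all smooth curves and nonlinear projections of Gaussian multiplicative chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The length of a curve in $\gamma$-Liouville quantum gravity is defined outside a null set that depends on the curve. We show that for $\gamma<2-\sqrt2$ one null set serves for all $C^{1,\alpha}$ curves, and we determine how much smoothness is needed. The curves whose arcs of length $r$ stay within $r(\log 1/r)^{-b}$ of their chords all have a quantum length simultaneously if and only if $b>2/(1-\gamma^2)$. At the critical value of $b$, the approximating lengths of a generic curve oscillate between $0$ and $\infty$. We also show that, almost surely, the image of the Liouville measure under every $C^{1,\alpha}$ function without critical points is absolutely continuous if $\gamma<\sqrt2$, and has a H\"older density after localization if $\gamma<2-\sqrt2$. Finally, we construct a compact planar set of dimension $1$ that cannot be covered by convex tubes of small total width. This disproves a conjecture of Shmerkin and Suomala.
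\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Gaussian multiplicative chaos (GMC), introduced by Kahane \cite{Kah}, builds a random measure from a log-correlated field and a base measure. Applied to the planar Gaussian free field and to area, it gives the $\gamma$-Liouville quantum gravity (LQG) measure $\wmu$ of \cite{DS}. Applied to arc length on a curve, it gives the quantum length of that curve. The construction works almost surely for each fixed curve. It says nothing about a curve chosen after looking at the field, and such curves are the obstacle in any question about all slices or all projections of $\wmu$.

Falconer and Jin \cite{FJ} defined quantum length simultaneously on H\"older families of curves with finitely many parameters, for $\gamma$ below a bound that tends to $0$ as the number of parameters grows. Using the family of chords of a rotund convex domain, they showed that all orthogonal projections of $\wmu$ have H\"older densities when $\gamma<0.28$, and deduced that $\wmu$ has positive Fourier dimension. They suggested that the true ranges should be $\gamma<2-\sqrt2$ for continuous densities and $\gamma<\sqrt2$ for absolute continuity. The Fourier dimension of GMC has since been computed \cite{LQT,CLQ}; see also \cite{OV} for the role of the boundary and \cite{RS} for cascades on a fixed curve.

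For random measures with bounded weights, uniform results on slices were obtained by Peres and Rams \cite{PR} and by Shmerkin and Suomala \cite{SS15,SS18}. These proofs, like that of \cite{FJ}, take a union bound over a net in the family of curves, so the size of the family enters the hypotheses. For the infinite-dimensional family of convex curves, the method of \cite{SS15} requires the measure to have dimension greater than $5/3$, whereas dimension $1$ suffices for lines. It was conjectured there that some gap of this kind is unavoidable. Theorems about all smooth images are available for certain self-similar and cascade measures \cite{HS,FJ14}, but they concern the dimension of the image and not its absolute continuity.

In this paper we show that what matters is how flat the curves are at small scales, however many curves there may be. Theorem \ref{thm:length} constructs quantum length, for every $\gamma<2-\sqrt2$, on all curves whose flatness satisfies an integral test with exponent $(1-\gamma^2)/2$. Theorem \ref{thm:fail} shows that this exponent is optimal. Theorem \ref{thm:proj} treats all $C^{1,\alpha}$ images of $\wmu$ at once, in the two ranges of $\gamma$ that \cite{FJ} proposed for linear maps. Theorem \ref{thm:convex} lowers the $5/3$ of \cite{SS15} to the optimal value $1$.

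The proof of Theorem \ref{thm:length} never enumerates curves. We cover a curve by thin tubes. One scale of the field changes the quantum length inside a typical tube of aspect ratio $\omega$ by a relative amount $\omega^{(1-\gamma^2)/2}$. A curve may seek out atypical tubes, and the main step is a maximal inequality showing that this gains only a constant factor. Inside a larger tube, an atypical contribution comes either from one place, where a union bound over the few smaller tubes is enough, or from two distant places, which are independent. This dichotomy is in the spirit of the Hoffmann-J{\o}rgensen inequality \cite{HJ}, and the maximal inequality is a weighted relative of bounds for greedy lattice animals \cite{CGGK}.

\subsection{Circle averages and quantum length}

Let $D\subset\R^2$ be a bounded simply connected domain. Let $\Gamma$ be the Gaussian free field on $D$ with zero boundary values, normalized so that its covariance is $-\log|z-z'|$ plus a smooth function. Write $\Gamma(\rho_{z,r})$ for its average over the circle of centre $z$ and radius $r$, in a version continuous in $z$ \cite{HMP}. For $0<\gamma<2$, the measure $\wmu$ is the almost sure weak limit of $2^{-n\gamma^2/2}e^{\gamma\Gamma(\rho_{z,2^{-n}})}dz$.

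For a compact $C^1$ arc $\eta\subset D$ and large $n$, put
\[
\wnu_{\eta,n}(dz)=2^{-n\gamma^2/2}e^{\gamma\Gamma(\rho_{z,2^{-n}})}\,\mathcal H^1|_\eta(dz).
\]
As in \cite{FJ}, the \emph{quantum length} of $\eta$ is the limit of the total masses $\|\wnu_{\eta,n}\|$, when it exists.

\section{Main results}

\subsection{Quantum length of flat curves}

For a function $f$ and an interval $I$, let $f_I$ be the affine function that agrees with $f$ at the ends of $I$. Given a non-decreasing $\omega:(0,1]\to(0,\infty)$, let $\cF_\omega$ be the set of $2$-Lipschitz functions $f:\R\to\R$ such that
\[
\sup_I|f-f_I|\le |I|\,\omega(|I|)\qquad\text{for every interval $I$ with }|I|\le1.
\]
This is a uniform bound on the $\beta$-numbers of Jones \cite{Jo}. An \emph{$\omega$-flat arc} is the graph of some $f\in\cF_\omega$ over a non-degenerate compact interval of either coordinate axis. Comparing the slopes of nested chords shows that if $\int_0^1\omega(r)\,dr/r<\infty$, then the functions in $\cF_\omega$ are $C^1$ with equicontinuous derivatives. Throughout the paper,
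\[
\kappa=\frac{1-\gamma^2}{2}.
\]

\begin{theorem}\label{thm:length}
Let $0<\gamma<2-\sqrt2$ and suppose that
\begin{equation}\label{dini}
\int_0^1\omega(r)^{\kappa}\,\frac{dr}{r}<\infty .
\end{equation}
Then, almost surely, for every $\omega$-flat arc $\eta\subset D$ the measures $\wnu_{\eta,n}$ converge weakly to a finite non-atomic measure with support $\eta$. For each compact $K\subset D$ and each continuous $\psi$, the convergence of $\int\psi\,d\wnu_{\eta,n}$ is uniform over the $\omega$-flat arcs $\eta\subset K$.
\end{theorem}

In particular, quantum length is bounded on these arcs and depends continuously on the function and the interval defining the arc. To test the sharpness of \eqref{dini}, put
\[
\omega_b(r)=\big(\log_2(2/r)\big)^{-b}.
\]
Fix a closed dyadic square $I_0\times I_1\subset D$ of side at most $1$. Let $\mathcal B$ be the set of $f\in\cF_{\omega_{1/\kappa}}$ with values in $I_1$. It is compact for locally uniform convergence. Write $\eta_f$ for the graph of $f$ over $I_0$.

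\begin{theorem}\label{thm:fail}
Let $0<\gamma<2-\sqrt2$. Almost surely, for all $f$ in a dense $G_\delta$ subset of $\mathcal B$,
\[
\liminf_{n\to\infty}\|\wnu_{\eta_f,n}\|=0\qquad\text{and}\qquad\limsup_{n\to\infty}\|\wnu_{\eta_f,n}\|=\infty .
\]
\end{theorem}

A compact regular $C^{1,\alpha}$ curve is a finite union of $\omega_b$-flat arcs, for any $b$. The two theorems therefore give the following.

\begin{corollary}
Let $0<\gamma<2-\sqrt2$.
\begin{itemize}
\item[(a)] If $b>2/(1-\gamma^2)$, then almost surely every $\omega_b$-flat arc in $D$ has a positive finite quantum length. The same holds for every compact regular $C^{1,\alpha}$ curve in $D$, for all $\alpha>0$.
\item[(b)] If $b\le 2/(1-\gamma^2)$, then almost surely some $\omega_b$-flat arc in $D$ has no quantum length.
\end{itemize}
\end{corollary}

\begin{remark}
Since $1/\kappa>2$, the curves in Theorem \ref{thm:fail} have Dini continuous tangents. Dini smoothness is thus insufficient, however small $\gamma$ is.

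The bound on $\gamma$ cannot be raised. Uniform convergence on horizontal segments implies $\wmu(B(z,r))\le Cr$ locally. As observed in \cite{FJ}, this fails for $\gamma>2-\sqrt2$, because $\wmu$ has points of local dimension $(\sqrt2-\gamma/\sqrt2)^2<1$, see \cite{RV}. We do not treat $\gamma=2-\sqrt2$.
\end{remark}

\subsection{Nonlinear projections}

Call $F$ a \emph{$C^{1,\alpha}$ submersion} on an open set $U\subset D$ if $F:U\to\R$ has a nowhere vanishing gradient that is locally $\alpha$-H\"older. We write $F_*$ for the push-forward. In the next theorem $U$, $F$, $\alpha$ and $\psi$ may all depend on the field.

\begin{theorem}\label{thm:proj}
\leavevmode
\begin{itemize}
\item[(a)] Let $0<\gamma<\sqrt2$. Almost surely, $F_*(\wmu|_U)$ is absolutely continuous for every $\alpha>0$ and every $C^{1,\alpha}$ submersion $F$ on any open $U\subset D$. The same holds for $F(z)=N(z-z_0)$, for every norm $N$ and every $z_0\in\R^2$.
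\item[(b)] Let $0<\gamma<2-\sqrt2$. Almost surely, for every $C^{1,\alpha}$ submersion $F$ on $U$ and every H\"older function $\psi\ge0$ with compact support in $U$, the measure $F_*(\psi\wmu)$ has a H\"older continuous density. This density is positive on $F(\{\psi>0\})$.
\end{itemize}
\end{theorem}

For $\gamma>\sqrt2$ the measure $\wmu$ has dimension $2-\gamma^2/2<1$ \cite{FJ}, so all these images are singular.

\subsection{Convex tubes}

Write $\eta^{(w)}$ for the open $w$-neighbourhood of $\eta$. A \emph{convex curve} is a subset of the boundary of a planar convex set. An \emph{$(\alpha,H)$-graph} is the graph, over either axis, of a $2$-Lipschitz function on $\R$ whose derivative is $\alpha$-H\"older with constant $H$. Part (a) of Theorem \ref{thm:proj} comes from the following estimate.

\begin{theorem}\label{thm:tubes}
Let $0<\gamma<\sqrt2$. Almost surely, for every compact $K\subset D$ and $\eps>0$ there is a compact $E\subset K$ with $\wmu(K\setminus E)<\eps$ and the following property. For all $\alpha,H>0$ there is $C<\infty$ such that
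\[
\wmu(E\cap\eta^{(w)})\le Cw
\]
for all $w>0$, all convex curves $\eta$ and all $(\alpha,H)$-graphs $\eta$.
\end{theorem}

A set is \emph{tube null} for a family of curves if it can be covered by sets $\eta_i^{(w_i)}$, with $\eta_i$ in the family and $\sum w_i$ arbitrarily small. For lines this notion arose in the localization problem for Fourier integrals \cite{CSV}. Alberti, Cs\"ornyei and Preiss \cite{ACP} proved that every Lebesgue null set in the plane is tube null for Lipschitz graphs. Hence Theorem \ref{thm:tubes} has no Lipschitz analogue.

Shmerkin and Suomala \cite[Theorem 1.4]{SS15} found sets of every dimension in $(5/3,2)$ that are not tube null for convex graphs. They conjectured that, for some $\delta>0$, every set of dimension $1+\delta$ is tube null for this family. The conjecture is false.

\begin{theorem}\label{thm:convex}
There is a compact set $E\subset\R^2$, of Hausdorff and box dimension $1$, that is not tube null for convex curves. It is also not tube null for $(\alpha,H)$-graphs, for any $\alpha,H>0$.
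\end{theorem}

The value $1$ is optimal, since a set of smaller dimension is tube null for lines.

\section{Moment estimates}

Constants $c,C,\delta>0$ may change from line to line, and $\|\cdot\|_q$ is the norm of $L^q(\mathbb P)$. A dyadic interval has \emph{level} $j$ if its length is $2^{-j}$. We write $x_I$ for the left end of $I$, and $G^f(x)=G(x,f(x))$ for a function $G$ on $\R^2$.

\subsection{A field with independent scales}

Fix a smooth, radial, positive definite $\chi\ge0$ supported in the unit disc, with $\chi(0)=1$. Let $X_t(z)$ be the centred Gaussian field, smooth in $z\in\R^2$, with
\[
\E X_s(z)X_t(z')=\log 2\int_0^{s\wedge t}\chi\big(2^u(z-z')\big)\,du .
\]
Put $X_{s,t}=X_t-X_s$ and $\sA_s=\sigma(X_u:u\le s)$. The process $(X_{s,t})_{t\ge s}$ is independent of $\sA_s$, and its restrictions to sets at mutual distance at least $2^{-s}$ are independent. The law of the field is invariant under isometries, and $X_{s,s+t}(2^{-s}\,\cdot)$ has the law of $X_t$. Let
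\[
M_{s,t}=2^{-\gamma^2(t-s)/2}e^{\gamma X_{s,t}},\qquad M_t=M_{0,t},
\]
and let $\mathsf m$ be the weak limit of the martingale $M_n(z)\,dz$. Let $M^\circ_{j,n}(z)$ be the exponential of $\gamma X_{j,\infty}(\rho_{z,2^{-n}})$ divided by its mean, and $M_n^\circ=M^\circ_{0,n}$.

The covariance of $X_\infty$ is $-\log|z-z'|$ plus a smooth function. By \cite[Theorem A]{JSW}, two Gaussian fields whose locally integrable covariance kernels differ by a smooth function can be coupled, on any relatively compact subdomain, so that their difference is H\"older continuous. Also, circle averages and the martingale approximation produce the same chaos \cite{Be,Sh}. Given a compact $K\subset D$, we may therefore assume that there is a positive H\"older function $\Psi$ such that, almost surely,
\begin{equation}\label{couple}
2^{-n\gamma^2/2}e^{\gamma\Gamma(\rho_{z,2^{-n}})}=(1+o(1))\Psi(z)M_n^\circ(z)\ \text{ uniformly on }K,\qquad \wmu=\Psi\,\mathsf m\ \text{ on }K.
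\end{equation}
We will not need any independence between $\Psi$ and $X$. By translation and reflection, it is enough to study graphs over $[0,1]$ that meet $[0,1]^2$. Suprema of fields below are taken over a fixed large disc containing all these graphs.

By scaling, the rescaled derivatives of $X_n$ and $X_{n,n+1}$ have uniformly Gaussian tails on each disc of radius $2^{-n}$. A union bound gives
\begin{equation}\label{grad}
\sup|\nabla X_n|+\sup|\nabla X_{n,n+1}|\le C\sqrt n\,2^n
\end{equation}
with probability at least $1-C2^{-n}$.

\subsection{Local norms}

We measure $M_{s,t}$ at its own scale by
\[
\oM_{s,t}(z)=\sum_{k=0}^2\frac{2^{-kt}}{k!}\sup_{B(z,20\cdot2^{-t})}|\nabla^kM_{s,t}| .
\]
Leibniz's rule gives
\begin{equation}\label{submult}
\oM_{s,u}(z')\le\oM_{s,t}(z)\,\oM_{t,u}(z')\qquad\text{if }s\le t\le u-1\text{ and }|z-z'|\le10\cdot2^{-t}.
\end{equation}

\begin{lemma}\label{lem:point}
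For each $q\ge1$, both
\[
\E\inf_{B(z,20\cdot 2^{-t})}M_{s,t}^q\qquad\text{and}\qquad\E\sup_{|z'-z|\le10\cdot2^{-t}}\oM_{s,t}(z')^q
\]
are comparable to $2^{\gamma^2q(q-1)(t-s)/2}$, uniformly in $s$, $t$ and $z$.
\end{lemma}

\begin{proof}
Let $O=\sum_{k=1}^22^{-kt}\sup_{B(z,30\cdot2^{-t})}|\nabla^kX_{s,t}|$. Summing over scales shows that $O$ has uniformly Gaussian tails. The two random variables lie between $M_{s,t}(z)^qe^{-CO}$ and $M_{s,t}(z)^qe^{CO}$, and $\E M_{s,t}(z)^q=2^{\gamma^2q(q-1)(t-s)/2}$. Weighting the law by $M_{s,t}(z)^q$ shifts the field by a multiple of its covariance with $X_{s,t}(z)$. This changes $O$ by at most a constant.
\end{proof}

Put
\[
\zeta(q)=(1-1/q)(1-\gamma^2q/2),\qquad\text{so that }\zeta(2)=\kappa .
\]
The upper bound in Lemma \ref{lem:point} can then be written as
\begin{equation}\label{zeta}
2^r\,\E\big(2^{-r}\oM_{i,i+r}(z)\big)^q\le C2^{-q\zeta(q)r}.
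\end{equation}

Suppose that $Y_1,Y_2,\dots$ are centred, and that any subfamily whose indices differ pairwise by more than $50$ is independent. Split the indices into residue classes and apply the inequalities of von Bahr--Esseen \cite{vBE} and Marcinkiewicz--Zygmund. This gives
\begin{equation}\label{MZ}
\Big\|\sum Y_k\Big\|_q\le
\begin{cases}
C\big(\sum\|Y_k\|_q^q\big)^{1/q},&1\le q\le2,\\[2pt]
Cq\big(\sum\|Y_k\|_q^2\big)^{1/2},&q\ge2 .
\end{cases}
\end{equation}

For an interval $I$ of level $i$, a $3$-Lipschitz function $f$ and $n\ge i$, define
\[
\sigma_{i,n}(I,f)^2=\sum_{J\subset I\text{ of level }n}\Big(2^{i-n}\,\oM_{i,n}\big(x_J,f(x_J)\big)\Big)^2 .
\]

\begin{lemma}\label{lem:square}
Let $2\le q\le4$, $\theta\le\kappa$ and $\theta<\zeta(q)$. Uniformly in $I$, $f$ and $n$,
\[
\|\sigma_{i,n}(I,f)\|_2\le C2^{-\kappa(n-i)},\qquad \|\sigma_{i,n}(I,f)\|_q\le C2^{-\theta(n-i)} .
\]
\end{lemma}

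\begin{proof}
The first bound is \eqref{zeta} with $q=2$. Let $a_m$ be the supremum of $\|\sigma_{i,i+m}^2\|_{q/2}$ over $i$, $I$ and $f$. For $m>k\ge1$, \eqref{submult} gives
\[
\sigma_{i,i+m}(I,f)^2\le\sum_{J\subset I\text{ of level }i+k}\Big(2^{-k}\oM_{i,i+k}\big(x_J,f(x_J)\big)\Big)^2\sigma_{i+k,i+m}(J,f)^2 .
\]
Condition on $\sA_{i+k}$, subtract the means of the last factors, and apply \eqref{MZ} with exponent $q/2$. With \eqref{zeta} this yields
\[
a_m\le C_k2^{-2\kappa m}+C2^{-2\zeta(q)k}a_{m-k},
\]
where $C$ does not depend on $k$. Choose $k$ with $C2^{-2\zeta(q)k}\le\frac122^{-2\theta k}$ and iterate.
\end{proof}

\section{A maximal inequality over curves}\label{sec:max}

In this section $0<\gamma<2-\sqrt2$ and $\omega$ satisfies \eqref{dini}. Set
\[
p=2+\sqrt2 .
\]
The assumption on $\gamma$ is equivalent to $p\zeta(p)>1$, and it implies $p\kappa>1$. Fix $\theta$ and $\eps_0>0$ with
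\[
\theta<\min\{\kappa,\zeta(p)\},\qquad p\theta>1+10\eps_0 .
\]
Covering by discs of radius $2^{-n}$ and using \eqref{zeta}, we obtain
\begin{equation}\label{supM}
\|\sup M_n\|_p\le C2^{n}2^{-n(\zeta(p)-1/p)} .
\end{equation}

\subsection{Tubes}

A $2$-Lipschitz function satisfies $|f-f_I|\le|I|$ on $I$, so we may assume $\omega\le1$. Let $\omega_j=2^{-\lambda_j}$ be the least integer power of $2$ that is at least
\[
\max\Big\{2^{-\eps_0j},\ \max_{i\le j}\omega(2^{-i})2^{-\eps_0(j-i)}\Big\}.
\]
Then $\lambda_0=0$, $\lambda_{j+1}-\lambda_j\in\{0,1\}$, and
\begin{equation}\label{reg}
\lambda_{j+r}-\lambda_j\le\eps_0r+1,\qquad\sum_j\omega_j^\kappa<\infty .
\end{equation}
If $\omega(r)\le Hr^\alpha$, then $\omega_j$ decays exponentially. Put $n_j=j+\lambda_j$ and $h_j=2^{-n_j}$.

Let $\cF$ be the set of $f\in\cF_\omega$ whose graph meets $[0,1]^2$. For $f\in\cF$ and $I\subset[0,1]$ of level $j$, round the values of $f$ at the ends of $I$ down to $h_j\mathbb Z$, and let $\ell$ be the affine interpolant. We call $T=T_I(f)=(I,\ell)$ a \emph{tube of level $j$}, and put $z_T=(x_I,\ell(x_I))$. Then $|f-\ell|\le2h_j$ on $I$, and the slope of $\ell$ is at most $3$. There are finitely many tubes of each level. Write $T'\prec T$ if $T=T_I(f)$ and $T'=T_{I'}(f)$ for some $f\in\cF$ and $I'\subsetneq I$.

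Suppose that $I$ has level $i$ and $I'\subset I$ has level $i+r$. Halving $r$ times gives
\begin{equation}\label{slope}
|f_{I'}'-f_I'|\le2r\omega_i .
\end{equation}
Given $T$ and $I'$, a tube $T'\prec T$ over $I'$ thus has at most $Ch_i/h_{i+r}$ possible heights at $x_{I'}$, and at most $Cr\omega_i/\omega_{i+r}$ possible slopes. By \eqref{reg}, the number of such tubes is at most
\begin{equation}\label{count}
N_r=C2^{(1+3\eps_0)r}.
\end{equation}

For $T$ of level $i$ and $T'\prec T$ of level $j$, define
\[
w_T=2^{-i}\oM_{0,i}(z_T),\qquad v(T,T')=2^{i-j}\oM_{i,j}(z_{T'}).
\]
By \eqref{submult}, $w_{T'}\le w_T\,v(T,T')$.

A \emph{weight of level $j$} is a family $W=(W_T)$ of non-negative random variables, indexed by the tubes $T=(I,\ell)$ of level $j$, such that $W_T$ is determined by $(X_{j,t})_{t\ge j}$ on the $20\cdot2^{-j}$-neighbourhood of $I\times\R$. A weight of level $j$ is independent of $\sA_j$. Call two tubes of level $j$ \emph{far} if the left ends of their intervals differ by more than $50\cdot2^{-j}$. A weight takes independent values on far tubes.

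Write $\|W\|_q=\max_T\|W_T\|_q$. For $W$ of level $j$ and $f\in\cF$, put
\[
\Sigma(W,f)=\sum_{I\text{ of level }j}w_{T_I(f)}W_{T_I(f)},\qquad S_j(f)=\sum_{I\text{ of level }j}w_{T_I(f)},\qquad S_j^*=\max_{i\le j}\sup_{f\in\cF}S_i(f).
\]

\subsection{The maximal inequality}

Let $d$ be a large integer. Any non-negative numbers $a_1,\dots,a_{2^d}$ satisfy
\begin{equation}\label{onebig}
\sum_ka_k\le101\max_ka_k+2^d\max_{|k-k'|>50}\sqrt{a_ka_{k'}},
\end{equation}
as one sees by comparing each term with the largest. Accordingly, for a weight $W$ of level $j\ge d$ we define two weights of level $j-d$:
\begin{align*}
(\mathsf MW)_T&=\max_{T'\prec T}v(T,T')W_{T'},\\
(\mathsf PW)_T&=2^d\max_{T',T''\prec T\text{ far}}\big(v(T,T')W_{T'}\,v(T,T'')W_{T''}\big)^{1/2}.
\end{align*}
Bound each maximum by an $\ell^p$ sum. Independence, \eqref{zeta} and \eqref{count} give
\begin{equation}\label{MP}
\|\mathsf MW\|_p\le C2^{-d(p\zeta(p)-1-3\eps_0)/p}\|W\|_p,\qquad\|\mathsf PW\|_p\le C_d\|W\|_{p/2},
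\end{equation}
with $C$ independent of $d$. The second bound needs only the moment of order $p/2$, because $W_{T'}$ and $W_{T''}$ are independent. Fix $d$ so large that $101\|\mathsf MW\|_p\le\frac14\|W\|_p$ for all $W$, and $101\cdot2^{-\eps_0d}\le\frac12$.

\begin{proposition}\label{prop:max}
For every weight $W$ of level $j$ there is a random variable $\Theta\ge0$ such that
\[
\sup_{f\in\cF}\Sigma(W,f)\le C\|W\|_p\,S_j^*+\Theta,\qquad\|\Theta\|_p\le C2^{-j/d}\|W\|_p .
\]
The constant $C$ does not depend on $j$ or $W$.
\end{proposition}

\begin{proof}
Suppose that $j\ge d$. Let $A=4C_d$ and $\widehat W=W\mathbf 1\{W>A\|W\|_p\}$. Then $\|\widehat W\|_{p/2}\le\|W\|_p/A$. By \eqref{MP}, the weight $W^{(1)}=101\,\mathsf M\widehat W+\mathsf P\widehat W$ satisfies $\|W^{(1)}\|_p\le\frac12\|W\|_p$. Applying \eqref{onebig} inside each interval of level $j-d$ gives, for every $f$,
\[
\Sigma(W,f)\le A\|W\|_pS_j(f)+\Sigma(\widehat W,f)\le A\|W\|_pS_j(f)+\Sigma(W^{(1)},f).
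\]
Repeat this $k=\lfloor j/d\rfloor$ times. The first terms add up to at most $2A\|W\|_pS_j^*$. The last weight $W^{(k)}$ has level less than $d$ and norm at most $2^{-k}\|W\|_p$. Take $\Theta=\sum_Tw_TW^{(k)}_T$, summed over the boundedly many tubes of that level.
\end{proof}

We first use this to compare $S_j^*$ with actual lengths. Put
\[
L_n(f)=\int_0^1M_n^f\,dx,\qquad L_n^*=\max_{i\le n}\sup_{f\in\cF}L_i(f).
\]

\begin{lemma}\label{lem:SL}
There is $\Theta\in L^p$ such that $S_j^*\le CL_j^*+\Theta$ for all $j$.
\end{lemma}

\begin{proof}
For a tube $T$ of level $i$, let
\[
O_T=\sum_{k=1}^22^{-ki}\sup_{B(z_T,20\cdot2^{-i})}|\nabla^kX_{i,i+1}| .
\]
These variables have uniformly Gaussian tails. Let $u$ be a large constant. Take $f\in\cF$ and $I$ of level $j$, and for $i\le j$ let $T_i$ be the tube of $f$ over the level $i$ interval containing $I$.

Suppose that $O_{T_i}\le u2^{(j-i)/2}$ for all $i<j$. Then $2^{-j}|\nabla X_j|$ and $2^{-2j}|\nabla^2X_j|$ are at most $Cu$ on $B(z_{T_j},20\cdot2^{-j})$. Hence $w_{T_j}\le e^{Cu}\int_IM_j^f$.

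The remaining intervals contribute at most $\sum_{i<j}\Sigma(W^{i,j},f)$ to $S_j(f)$, where $W^{i,j}$ is the level $i$ weight
\[
W^{i,j}_T=\mathbf 1\{O_T>u2^{(j-i)/2}\}\max_{T'\prec T\text{ of level }j}\oM_{i,j}(z_{T'}).
\]
By the Cauchy--Schwarz inequality, $\|W^{i,j}\|_p\le C^{j-i}\exp(-cu^22^{j-i})$. For $u$ large, Proposition \ref{prop:max} therefore gives
\[
S_j(f)\le e^{Cu}L_j(f)+\tfrac12S_j^*+\sum_{i<j}\Theta^{i,j},\qquad\sum_j\sum_{i<j}\|\Theta^{i,j}\|_p<\infty .
\]
Take suprema and absorb $\frac12S_j^*$, which is finite, into the left side.
\end{proof}

\subsection{The contribution of one scale}

Fix $n$, and let $j=j(n)$ be determined by $n_j\le n<n_{j+1}$. Then $2^nh_j\in\{1,2\}$ and $n-j\le\eps_0j+2$. For a tube $T=(I,\ell)$ of level $j$, define
\[
\Xi_T=\sup\ 2^j\Big|\int_I\phi\,(M_{j,n+1}-M_{j,n})^f\,dx\Big| .
\]
The supremum is over all $f\in\cF$ with $T_I(f)=T$, and all $\phi$ with $|\phi|\le1$ and Lipschitz constant at most $2^j$. This is a weight of level $j$. The next proof uses the dyadic argument behind Young's integral \cite{Yo}.

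\begin{lemma}\label{lem:young}
$\E(\Xi_T^p\mid\sA_n)^{1/p}\le C\sigma_{j,n}(I,\ell)$.
\end{lemma}

\begin{proof}
Put $G(x,y)=(M_{j,n+1}-M_{j,n})(x,\ell(x)+2^{-n}y)$ and $g=2^n(f-\ell)$. The integral in $\Xi_T$ is $\int_I\phi(x)G(x,g(x))\,dx$. We have $|g|\le4$. By \eqref{slope}, the values of $g$ at the two ends of a subinterval of level $j+k$ differ by at most $C(k+1)2^{-k}$.

The integral is the limit as $k\to\infty$ of
\[
\sum_{I'\subset I\text{ of level }j+k}\phi(x_{I'})\int_{I'}G(x,g(x_{I'}))\,dx .
\]
Telescope in $k$ and use the one-dimensional Sobolev inequality in $y$. This gives
\[
\Xi_T\le C2^j\sum_{k\ge0}(k+1)2^{-k}\sum_{I'\subset I\text{ of level }j+k}\ \sum_{a=0}^2\int_{-4}^4\Big|\int_{I'}\partial_y^aG(x,y)\,dx\Big|\,dy ,
\]
and the right side involves neither $f$ nor $\phi$.

Split the inner integral over the intervals $J$ of level $n$, and recall that $M_{j,n+1}-M_{j,n}=M_{j,n}(M_{n,n+1}-1)$. Given $\sA_n$, the pieces are centred and satisfy the hypothesis of \eqref{MZ}. Their conditional $L^p$ norms are at most $C|J\cap I'|\,\oM_{j,n}(x_J,\ell(x_J))$. By \eqref{MZ}, and then the Cauchy--Schwarz inequality over the $2^k$ intervals $I'$, the sum over $I'$ has conditional norm at most $C2^{k/2}2^{-j}\sigma_{j,n}(I,\ell)$. Finally, $\sum(k+1)2^{-k/2}<\infty$.
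\end{proof}

Hence $\|\Xi\|_2\le C\omega_j^\kappa$. The $L^p$ norm of $\Xi$ can be larger than this when $\gamma$ is close to $2-\sqrt2$, so applying Proposition \ref{prop:max} directly would lose the sharp exponent. We avoid the loss by estimating the largest contribution inside a bigger tube. Put $U^{0}=\Xi$. For $1\le r\le j$, let $U^r$ be the weight of level $j-r$ given by
\[
U^r_T=\max_{T'\prec T\text{ of level }j}v(T,T')\,\Xi_{T'} .
\]

\begin{lemma}\label{lem:U}
$\|U^r\|_2\le C2^{-\eps_0r}\omega_j^\kappa$.
\end{lemma}

\begin{proof}
Let $r\ge1$, $i=j-r$, $T=(I,\ell)$ and $\tau=n_i$. Then $T$ has width of order $2^{-\tau}$, and $n-\tau\ge r$. Every $T'=(I',\ell_1)\prec T$ satisfies $|\ell_1-\ell|\le4\cdot2^{-\tau}$ on $I'$. So the field up to scale $\tau$ hardly distinguishes between the tubes over a given $I'$. We claim that
\begin{equation}\label{claimU}
\E\big((U_T^r)^p\mid\sA_\tau\big)\le CN_r2^{-p\theta r}Y^{p/2}\qquad\text{for some $Y\ge0$ with }\E Y\le C\omega_i^{2\kappa}.
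\end{equation}

Suppose first that $\tau\ge j$. By \eqref{submult},
\[
\sigma_{j,n}(I',\ell_1)^2\le\sum_{J\subset I'\text{ of level }\tau}\Big(2^{j-\tau}\oM_{j,\tau}\big(x_J,\ell(x_J)\big)\Big)^2\sigma_{\tau,n}(J,\ell_1)^2 .
\]
Minkowski's inequality and Lemmas \ref{lem:square} and \ref{lem:young} give
\[
\E(\Xi_{T'}^p\mid\sA_\tau)^{1/p}\le C2^{-\theta r}\sigma_{j,\tau}(I',\ell).
\]
Let $\bar v(I')$ be the maximum of $v(T,T')$ over the tubes $T'\prec T$ above $I'$. It is $\sA_j$-measurable, and $2^r\E\bar v(I')^2\le C2^{-2\kappa r}$ by Lemma \ref{lem:point}. Summing over $T'$ proves \eqref{claimU} with
\[
Y=\sum_{I'}\bar v(I')^2\sigma_{j,\tau}(I',\ell)^2 ,
\]
since $\E Y\le C2^{-2\kappa r}2^{-2\kappa(\tau-j)}=C\omega_i^{2\kappa}$.

Now suppose that $\tau<j$, and let $J\supset I'$ have level $\tau$. By \eqref{submult},
\[
v(T,T')\,\Xi_{T'}\le2^{i-\tau}\oM_{i,\tau}\big(x_J,\ell(x_J)\big)\cdot 2^{\tau-j}\oM_{\tau,j}(z_{T'})\,\Xi_{T'} .
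\]
The second factor is independent of $\sA_\tau$. Its $p$th moment is at most
\[
C2^{\tau-j}\,2^{-p\zeta(p)(j-\tau)}\,2^{-p\theta(n-j)}\le C2^{\tau-j}2^{-p\theta r}.
\]
There are at most $2^{j-\tau}N_r$ tubes $T'$ for each $J$. So \eqref{claimU} holds with $Y=\sigma_{i,\tau}(I,\ell)^2$.

By \eqref{claimU} and Jensen's inequality, $\|U^r\|_2\le CN_r^{1/p}2^{-\theta r}\omega_i^\kappa$. Now use \eqref{count}, the bound $\omega_i\le2^{\eps_0r+1}\omega_j$, and $p\theta>1+10\eps_0$.
\end{proof}

Let
\[
D_n=\sup_{f\in\cF}\ \sup_{J}\Big|\int_J(M_{n+1}-M_n)^f\,dx\Big| ,
\]
where $J$ runs over all intervals in $[0,1]$.

\begin{proposition}\label{prop:main}
The variables $S^*_\infty=\sup_jS_j^*$ and $L_\infty^*=\sup_nL^*_n$ are in $L^2$, and
\[
\|D_n\|_2\le C\omega_{j(n)}^\kappa+C2^{-\delta n}.
\]
In particular, $\sum_n\|D_n\|_2<\infty$.
\end{proposition}

\begin{proof}
Let $j=j(n)$ and $f\in\cF$. For a dyadic interval $I$ of level $j-r$, let $m_I$ be the maximum of $w_{T'}\Xi_{T'}$ over the level $j$ tubes $T'$ of $f$ above $I$. Then $m_I\le w_TU^r_T$, where $T=T_I(f)$. By \eqref{onebig},
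\[
\sum_{I\text{ of level }j-kd}m_I\ \le\ 101\sum_{I\text{ of level }j-(k+1)d}m_I+\Sigma(\mathsf PU^{kd},f).
\]
With $k_0=\lfloor j/d\rfloor$, this gives
\[
\Sigma(\Xi,f)\le\sum_{k<k_0}101^k\,\Sigma(\mathsf PU^{kd},f)+101^{k_0}\,\Sigma(U^{k_0d},f).
\]
Since $p/2<2$, Lemma \ref{lem:U}, \eqref{MP} and the choice of $d$ show that $101^k\|\mathsf PU^{kd}\|_p\le C2^{-k}\omega_j^\kappa$. Apply Proposition \ref{prop:max} to each term of the sum. In the last term the level is less than $d$, so we sum over all tubes and use Lemma \ref{lem:U}. We obtain
\[
\sup_{f\in\cF}\Sigma(\Xi,f)\le C\omega_j^\kappa S_j^*+\Theta_n',\qquad\|\Theta_n'\|_2\le C(j+1)2^{-j/d}.
\]

Write $M_{n+1}-M_n=M_j(M_{j,n+1}-M_{j,n})$. On an interval $I$ of level $j$, the function $M_j^f/(4\oM_{0,j}(z_T))$ is an admissible $\phi$ in the definition of $\Xi_T$. So the level $j$ intervals contained in $J$ contribute at most $4\Sigma(\Xi,f)$ to $D_n$. The two end pieces of $J$ contribute at most $2^{1-j}\sup(M_n+M_{n+1})$. This has $L^p$ norm at most $C2^{-\delta n}$, by \eqref{supM} and $n-j\le\eps_0j+2$. Thus
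\begin{equation}\label{Dn}
D_n\le C\omega_{j(n)}^\kappa S^*_{j(n)}+\Theta_n,\qquad\|\Theta_n\|_2\le C2^{-\delta n}.
\end{equation}
By Lemma \ref{lem:SL},
\[
L^*_{n+1}\le L_n^*+D_n\le\big(1+C\omega_{j(n)}^\kappa\big)L_n^*+C\omega_{j(n)}^\kappa\Theta+\Theta_n .
\]
Each $j$ equals $j(n)$ for at most two values of $n$, so $\sum_n\omega_{j(n)}^\kappa<\infty$. Therefore $L_\infty^*\le C(1+\Theta+\sum\Theta_n)$, which is in $L^2$. Lemma \ref{lem:SL} and \eqref{Dn} complete the proof.
\end{proof}

\section{Quantum length proofs}

\subsection{Proof of Theorem \ref{thm:length}}

We keep the notation of Section \ref{sec:max}. By Proposition \ref{prop:main}, almost surely $\int_JM_n^f$ converges uniformly in $f\in\cF$ and $J$. The limit is $\nu_f(J)$ for a measure $\nu_f$ on $[0,1]$. Uniform convergence also gives
\begin{equation}\label{equi}
\sup_{f\in\cF}\ \sup_{|J|\le r}\nu_f(J)\to0\qquad\text{as }r\to0 .
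\end{equation}

\begin{lemma}\label{lem:pos}
Almost surely, $\nu_f(J)>0$ for all $f\in\cF$ and all non-degenerate intervals $J\subset[0,1]$.
\end{lemma}

\begin{proof}
For $n\ge k$, the conditional expectation of $M_n-M_k$ given $X_{k,n}$ is $M_{k,n}-1$. By Jensen's inequality and Fatou's lemma,
\[
\E\liminf_{n\to\infty}\ \sup_{f,J}\Big|\int_J(M_{k,n}^f-1)\,dx\Big|\le\sum_{n\ge k}\E D_n ,
\]
and this tends to $0$ as $k\to\infty$. So, almost surely, the lower limit tends to $0$ along a sequence of $k$. Given $f$ and $J$, choose $k$ for which it is less than $|J|/2$. Then $\nu_f(J)\ge\frac12|J|\inf M_k>0$.
\end{proof}

\begin{lemma}\label{lem:circle}
Almost surely, $\int_J(M_n^\circ)^f\,dx\to\nu_f(J)$ uniformly in $f\in\cF$ and $J$.
\end{lemma}

\begin{proof}
In this proof let $k=\lceil\frac34\log_2n\rceil$ and $j=n-k$. By \eqref{grad}, averaging $X_j$ over a circle of radius $2^{-n}$ changes it by $O(n^{-1/4})$. Its variance changes by $o(1)$. Hence $M_n^\circ=(1+o(1))M_jM^\circ_{j,n}$ uniformly, almost surely.

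Define a weight $W$ of level $j$ by the same formula as $\Xi$, with $M^\circ_{j,n}-M_{j,n}$ in place of $M_{j,n+1}-M_{j,n}$. We claim that $\|W\|_p\to0$ as $n\to\infty$.

First replace $f$ by the line $\ell$ of its tube. Monotonicity and \eqref{reg} give $\omega_j\le Cj^{-2}$. So the displacement is at most $2h_j\le Cn^{-5/4}2^{-n}$. The increments of $X_{j,n}$ and of $X_{j,\infty}(\rho_{\cdot,2^{-n}})$ between $z$ and $z'$ have variance at most $C2^n|z-z'|$. By Dudley's bound, their oscillations over this displacement have Gaussian tails on the scale $n^{-5/8}$. The $L^4$ norms of $M_{j,n}(z)$ and $M^\circ_{j,n}(z)$ are at most $C2^{3\gamma^2k/2}\le Cn^{2/5}$. By the inequalities of H\"older and Minkowski, the replacement costs $O(n^{2/5-5/8})$ in $L^p$.

After rescaling, what is left is
\[
\sup_\phi\Big|\int_0^1\phi\,(M_k^\circ-M_k)^\ell\,dx\Big| ,
\]
where $\phi$ is bounded by $1$ and $1$-Lipschitz, and $\ell$ is a deterministic line of slope at most $3$. The covariances and cross-covariance of the two Gaussian fields are at most $\log_+(1/|z-z'|)+C$, and they have a common limit off the diagonal. For fixed $\phi$, the integral therefore tends to $0$ in $L^2$ by dominated convergence, uniformly in $\ell$. The total masses are bounded in $L^4$, because
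\[
\int_{[0,1]^4}\prod_{a<a'}|x_a-x_{a'}|^{-\gamma^2}dx<\infty\qquad\text{for }\gamma^2<\tfrac12 .
\]
A finite net of functions $\phi$, and interpolation between $L^2$ and $L^4$, prove the claim.

If $J$ is a union of intervals of level $j$, then Proposition \ref{prop:max} gives
\[
\Big|\int_J(M_jM^\circ_{j,n}-M_n)^f\,dx\Big|\le4\Sigma(W,f)\le C\|W\|_pS_\infty^*+\Theta_n,\qquad\sum_n\|\Theta_n\|_p<\infty .
\]
The right side tends to $0$ almost surely. A general $J$ lies between two such unions, and \eqref{equi} controls the difference.
\end{proof}

Now let $\eta\subset K$ be the graph of $f\in\cF$ over $J\subset[0,1]$. By \eqref{couple},
\[
\int\psi\,d\wnu_{\eta,n}=\int_J(1+o(1))\,(\psi\Psi)^f\sqrt{1+f'^2}\;(M_n^\circ)^f\,dx .
\]
The functions $(\psi\Psi)^f\sqrt{1+f'^2}$ are bounded and equicontinuous. Approximate them uniformly by step functions and apply Lemma \ref{lem:circle}. The integrals converge uniformly to $\int_J(\psi\Psi)^f\sqrt{1+f'^2}\,d\nu_f$. The limit measure is non-atomic by \eqref{equi}, and it has full support by Lemma \ref{lem:pos}. Translations, a reflection and an exhaustion of $D$ by compact sets finish the proof. \qed

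\subsection{Proof of Theorem \ref{thm:fail}}

Put $b=1/\kappa>2$. For ease of notation we take $I_0=I_1=[0,1]$; other dyadic squares are treated in the same way. The proof of Theorem \ref{thm:length}, applied with $\omega(r)=Hr$ for all $H\in\mathbb N$, covers every $2$-Lipschitz $f$ with bounded second derivative. For these $f$, the limit $L(f)=\lim L_n(f)$ exists and is positive. It is comparable to the quantum length of $\eta_f$, with random constants that do not depend on $f$.

We change $L$ by adding bumps whose signs are read from the field. The idea of improving a path one scale at a time is that of Ding and Goswami \cite{DG}.

\begin{proposition}\label{prop:bumps}
Let $0<\eps<1$, and let $f_0:\R\to[0,1]$ be smooth, with $f_0''$ bounded and $|f_0'|\le2-\eps$. Let $g$ range over the smooth functions in $\cF_{\eps\omega_b}$ that are supported in $[0,1]$ and satisfy $|g|,|g'|\le\eps$. Then, almost surely, $\sup_gL(f_0+g)=\infty$ and $\inf_gL(f_0+g)=0$.
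\end{proposition}

\begin{proof}
\emph{The construction.} Fix a smooth $\varphi:\R\to[0,3]$, supported in $(0,1)$ and equal to $3$ on $[\frac14,\frac34]$. Let $\lambda_*$ and $m_1$ be large integers, and put $f_1=f_0$. Suppose that we have $m=m_i$ and an $\sA_m$-measurable function $f=f_i$. Set
\[
j=m+\lceil\log_2m\rceil,\qquad n=j+\lceil b\log_2m\rceil+\lambda_*,\qquad m_{i+1}=n+1 .
\]
For each $I\subset[0,1]$ of level $j$, let $\varphi_I(x)=2^{-n}\varphi(2^j(x-x_I))$, and let $I^\circ$ be the middle half of $I$. Put $f^\pm=f\pm\sum_I\varphi_I$, and define
\[
N_I=\int_{I^\circ}(M_nX_{n,n+1})^{f^+}dx,\qquad f_{i+1}=f+s\sum_I\operatorname{sign}(N_I)\,\varphi_I .
\]
The sign $s$ is the same at all stages. We take $s=1$ to increase the length and $s=-1$ to decrease it.

Write $j_i$ for the value of $j$ at stage $i$. For $a=0,1,2$, the $a$th derivative of $f_{i+1}-f_i$ is at most $C2^{-\lambda_*}j_i^{-b}2^{(a-1)j_i}$. On an interval of length $r$, the function $f_i-f_0$ therefore deviates from its chord by at most
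\[
C2^{-\lambda_*}\sum_kj_k^{-b}\min\{2^{-j_k},r^22^{j_k}\}\le C2^{-\lambda_*}r\,\omega_b(r).
\]
Also $\sum_kj_k^{-b}\le C$. We fix $\lambda_*$ so large that every $g=f_i-f_0$ is admissible.

\emph{The mean gain.} Given $\sA_n$, the variable $N_I$ is centred Gaussian. Let $\varsigma_I^2$ be its conditional variance, and $c_I(z)$ its conditional covariance with $X_{n,n+1}(z)$. Since $\chi\ge0$, we have $0\le c_I\le\varsigma_I$. The Cameron--Martin formula gives
\[
\E\big(\operatorname{sign}(N_I)M_{n,n+1}(z)\mid\sA_n\big)=\mathbb P\big(|N_I|<\gamma c_I(z)\mid\sA_n\big)\ge c\,\frac{c_I(z)}{\varsigma_I} .
\]
The left side vanishes on the graph of $f^-$, which is at distance at least $2^{-n}$ from the graph of $f^+$ over $I^\circ$. Since $\int_{I^\circ}(M_nc_I)^{f^+}dx=\varsigma_I^2$, we obtain
\begin{equation}\label{gain}
\E\Big(\operatorname{sign}(N_I)\int_I\big(M_{n+1}^{f^+}-M_{n+1}^{f^-}\big)dx\ \Big|\ \sA_n\Big)\ge c\,\varsigma_I .
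\end{equation}

Divide $I^\circ$ into dyadic intervals $J$ whose length is a small fixed multiple of $2^{-n}$, so that the covariance of $X_{n,n+1}$ is bounded below along each of them. Let $B$ be the disc with centre $(x_I,f(x_I))$ and radius $20\cdot2^{-j}$. Then
\[
\varsigma_I\ge c\,2^{-j}\inf_BM_m\,\inf_BM_{m,j}\;Y^{1/2},\qquad Y=\sum_J\Big(2^j\int_JM_{j,n}^{f^+}dx\Big)^2 .
\]
Condition on $\sA_m$. By Lemma \ref{lem:point}, $Y$ has mean at least $c2^{-2\kappa(n-j)}$. Since $\gamma^2<\frac12$, we have $\zeta(q)>\kappa$ for some $q\in(2,4]$. As $Y\le\sigma_{j,n}(I,f^+)^2$, Lemma \ref{lem:square} gives $\|Y\|_{q/2}\le C2^{-2\kappa(n-j)}$. By H\"older's inequality, $Y^{1/2}$ has mean at least $c2^{-\kappa(n-j)}\ge c/m$. The factor $\inf_BM_{m,j}$ is independent of $Y$, and its mean is at least $c$. Hence
\begin{equation}\label{gain2}
\E(\varsigma_I\mid\sA_m)\ge\frac cm\,2^{-j}\inf_BM_m .
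\end{equation}

Let $\mathcal E_m\in\sA_m$ be the event that $\sup|\nabla X_m|\le C\sqrt m\,2^m$ and $\sup M_m\le2^{(1-\delta)m}$. By \eqref{grad} and \eqref{supM}, we may choose $C$ and $\delta$ so that $\sum_m\mathbb P(\mathcal E_m^c)<\infty$. On $\mathcal E_m$, the function $M_m$ varies by a factor $1+o(1)$ on $B$, and $M_m^{f^\pm}=(1+O(m^{-2}))M_m^f$. On $I$ we have
\[
M_{n+1}^{f_{i+1}}=\tfrac12\big(M_{n+1}^{f^+}+M_{n+1}^{f^-}\big)+\tfrac s2\operatorname{sign}(N_I)\big(M_{n+1}^{f^+}-M_{n+1}^{f^-}\big).
\]
Put $y_i=L_{m_i}(f_i)$. For $m_1$ large, \eqref{gain} and \eqref{gain2} show that
\begin{equation}\label{drift}
s\big(\E(y_{i+1}\mid\sA_{m_i})-y_i\big)\ge\frac c{m_i}\,y_i\qquad\text{on }\mathcal E_{m_i}.
\end{equation}

\emph{The fluctuations.} Split $y_{i+1}$ into integrals over the intervals $I'$ of level $m$. Given $\sA_m$, each integral depends only on the field over $I'\times\R$, and is at most $\int_{I'}(M_{n+1}^{f^+}+M_{n+1}^{f^-})$. Since $\gamma<1$, its conditional second moment is at most $C(2^{-m}\sup M_m)^2$, where the supremum is now taken near the graph over $I'$. On $\mathcal E_m$ this is at most $2^{-\delta m+C\sqrt m}\int_{I'}M_m^f$. So, for $m_1$ large,
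\[
\operatorname{Var}(y_{i+1}\mid\sA_{m_i})\le2^{-\delta m_i/2}y_i\qquad\text{on }\mathcal E_{m_i}.
\]
The same bound holds for $L(f_i)$, whose conditional mean is $y_i$.

By Chebyshev's inequality, with probability tending to $1$ as $m_1\to\infty$, we have $y_1\ge1/m_1$ and, for all $i$,
\[
s(y_{i+1}-y_i)\ge\frac c{m_i}y_i-2^{-\delta m_i/8}\sqrt{y_i},\qquad|L(f_i)-y_i|\le2^{-\delta m_i/8}\sqrt{y_i}.
\]
The bound on $y_1$ holds because $L_{m_1}(f_0)\to L(f_0)>0$. Since $m_{i+1}-m_i=O(\log m_i)$, the series $\sum1/m_i$ diverges. If $s=1$, induction gives $y_{i+1}\ge(1+c/(2m_i))y_i$, so $L(f_i)\to\infty$. If $s=-1$, then
\[
y_{i+1}\le\Big(1-\frac c{2m_i}\Big)y_i+Cm_i2^{-\delta m_i/4},
\]
so $L(f_i)\to0$.
\end{proof}

To finish the proof of the theorem, mollify $f\in\mathcal B$, multiply the result by $1-2\eps$, and add $\eps$. This gives a function $f_0$ to which Proposition \ref{prop:bumps} applies, and $f_0+g\in\mathcal B$ for every admissible $g$. Countably many such pairs $(f_0,\eps)$, with $\eps$ arbitrarily small, suffice to approximate all of $\mathcal B$. Thus, almost surely, for every $k$ the sets
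\[
\bigcup_{n\ge k}\{f\in\mathcal B:\|\wnu_{\eta_f,n}\|>k\}\qquad\text{and}\qquad\bigcup_{n\ge k}\{f\in\mathcal B:\|\wnu_{\eta_f,n}\|<1/k\}
\]
are dense. They are open, since the derivatives of the functions in $\mathcal B$ are equicontinuous. Baire's theorem completes the proof. \qed

\section{Projections and convex tubes: proofs}

\subsection{A truncated chaos}

For Theorem \ref{thm:convex} we let the parameter depend on the scale. Let $\gamma_n\in[0,\sqrt2]$ satisfy
\begin{equation}\label{gamman}
\gamma_n^2/2\le1-(n+1)^{-1/10}\qquad\text{for all large }n .
\end{equation}
Any constant $\gamma<\sqrt2$ is allowed. In this subsection and the next, put
\[
Z_n=2^{-\gamma_n^2/2}e^{\gamma_nX_{n,n+1}},\qquad M_n=Z_0\cdots Z_{n-1},\qquad a_n=\tfrac12\sum_{k<n}\gamma_k^2 ,
\]
and let $\mathsf m$ be the weak limit of $M_n\,dz$ on $[0,1]^2$. The total masses are uniformly integrable. Indeed, they can be realized as conditional expectations of those for the constant parameter $\sqrt2$, which is subcritical \cite{Kah}.

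When the law is weighted by the martingale $M_n(z)$, the sequence $\log_2M_n(z)-a_n$ becomes a centred Gaussian random walk with bounded step variances. We call this the weighted law.

\begin{proposition}\label{prop:trunc}
There are random measures $\mathsf v_A\le\mathsf m$, $A\in\mathbb N$, with $\E\|\mathsf m-\mathsf v_A\|\to0$ as $A\to\infty$, for which the following holds almost surely. For all $A$, $\alpha$ and $H$ there is $C<\infty$ such that $\mathsf v_A(\eta^{(w)})\le Cw$ for all $w>0$, all convex curves $\eta$ and all $(\alpha,H)$-graphs $\eta$.
\end{proposition}

The proof combines conditional concentration on a net with a recursive bound, as in \cite{PR,SS15}. The difference is that our net consists only of short segments, and the error on each segment is measured against the mass at that segment's own scale. These errors can then be added along any curve.

\begin{proof}
\emph{The truncation.} Put $R_{m,n}=2^{a_n-a_m+A+n^{3/5}}$. Define $V_0=1$ and
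\[
V_{n+1}=\min\Big\{V_nZ_n,\ \min_{m\le n}R_{m,n+1}V_m\Big\}.
\]
Then $V_n\le M_n$, and $V_n\le R_{m,n}V_m$ for $m<n$. The measures $V_n\,dz$ form a supermartingale, so they converge weakly on $[0,1]^2$ to some $\mathsf v_A\le\mathsf m$.

If $M_k(z)\le R_{m,k}M_m(z)$ for all $m<k\le n$, then $V_n(z)=M_n(z)$. Estimating the complementary event under the weighted law gives
\[
\E(M_n-V_n)(z)\le\sum_{k\ge1}k\exp\big(-c(A+k^{3/5})^2/k\big).
\]
By uniform integrability, $\E\|\mathsf m-\mathsf v_A\|$ obeys the same bound, which tends to $0$ as $A\to\infty$.

Taking a minimum does not increase Lipschitz constants. So, by \eqref{grad}, almost surely for all large $n$,
\begin{equation}\label{loglip}
\log V_n\text{ and }\log Z_n\text{ are $C\sqrt n\,2^n$-Lipschitz.}
\end{equation}

\emph{Short segments.} Let $\Lambda=\lceil n^{4/5}\rceil$ and $m=n-\Lambda$. Our net consists of the pairs $(I,\ell)$, where $I\subset[0,1]$ has level $m$ and $\ell$ is affine, with slope at most $3$ and with end values in $2^{-2n}\mathbb Z\cap[-4,4]$. For large $n$ there are at most $2^{6n}$ pairs. For such a pair, put
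\[
\Delta=\int_I\big(V_n(Z_n-1)\big)^\ell dx,\qquad u_J=\int_JV_n^\ell\,dx\quad(J\subset I\text{ of level }n).
\]
We have $\|Z_n(z)-1\|_q\le2^{q}$ for $q\ge2$. By \eqref{MZ}, the $L^q$ norm of $\Delta$ given $\sA_n$ is at most $Cq2^q(\sum u_J^2)^{1/2}$. Take $q=\sqrt n$. For large $n$, Markov's inequality shows that
\[
|\Delta|\le2^{9\sqrt n}\Big(\sum_Ju_J^2\Big)^{1/2}
\]
fails with probability at most $2^{-7n}$. Almost surely, it therefore holds for all large $n$ and all pairs in the net.

By \eqref{loglip} and \eqref{gamman}, for large $n$,
\[
\max_Ju_J\le R_{m,n}2^{-\Lambda+C\sqrt n}\int_IV_m^\ell\le2^{-n^{7/10}/2}\int_IV_m^\ell .
\]
Since $\sum u_J^2\le\max u_J\cdot\int_IV_n^\ell$, it follows that
\begin{equation}\label{segment}
|\Delta|\le2^{-n^{7/10}/5}\int_I(V_m+V_n)^\ell\,dx .
\end{equation}

\emph{Curves.} Fix $\alpha$ and $H$. Let $\mathcal G$ be the set of $2$-Lipschitz functions whose graph meets $[0,1]^2$ and which are convex, concave, or have an $(\alpha,H)$-graph. Put $\eps_n=2^{-n^{7/10}/6}$. Given $f\in\mathcal G$, call an interval $I$ of level $m$ \emph{straight} if $|f-f_I|\le2^{-n-\Lambda}$ on $I$.

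On a straight interval, $f$ is within $2^{1-n-\Lambda}$ of a segment of the net. By \eqref{loglip}, passing between $f$ and this segment changes $V_m$, $V_n$ and $Z_n$ by factors $1+O(\sqrt n\,2^{-\Lambda})$. So \eqref{segment} and $V_{n+1}\le V_nZ_n$ give
\[
\int_IV_{n+1}^f\le(1+\eps_n)\int_IV_n^f+\eps_n\int_IV_m^f .
\]

For an $(\alpha,H)$-graph, all intervals are straight once $n\ge n(\alpha,H)$, because $\Lambda=o(n)$. For convex or concave $f$, the slope changes by more than $2^{-2\Lambda}$ on each interval that is not straight. There are at most $4\cdot2^{2\Lambda}$ such intervals. Their total contribution to $\int_0^1V^f_{n+1}$ is at most
\[
4\cdot2^{2\Lambda-m}R_{0,n+1}\le2^{3\Lambda-n^{9/10}+O(n^{3/5})}\le\eps_n
\]
for large $n$.

Thus $b_n=\max_{k\le n}\sup_{f\in\mathcal G}\int_0^1V_k^f$ satisfies $b_{n+1}\le(1+2\eps_n)b_n+\eps_n$ for large $n$, and so $b_n$ is bounded. Integrate over the vertical translates of $f$ and let $n\to\infty$. This gives
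\[
\mathsf v_A\{(x,y):|y-f(x)|<3w\}\le6w\sup_nb_n ,
\]
and the set on the left contains the $w$-neighbourhood of the graph of $f$. The same argument applies with the axes exchanged. Finally, sorting the supporting lines by direction covers any bounded part of a convex curve by four graphs of convex or concave $1$-Lipschitz functions.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:tubes} and \ref{thm:convex}}

For Theorem \ref{thm:tubes}, take $\gamma_n=\gamma$. Almost surely $\liminf_A\|\mathsf m-\mathsf v_A\|=0$, and
\[
\mathsf m\Big\{\frac{d\mathsf v_A}{d\mathsf m}<\frac12\Big\}\le2\|\mathsf m-\mathsf v_A\| .
\]
By inner regularity, there are compact sets carrying all but an arbitrarily small part of $\mathsf m$, on each of which $\mathsf m\le2\mathsf v_A$ for some $A$. Cover $K$ by unit squares and apply \eqref{couple} and Proposition \ref{prop:trunc}. \qed

\medskip

For Theorem \ref{thm:convex}, take equality in \eqref{gamman} for all $n$, so that $a_n=n-o(n)$. Put
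\[
E_k=[0,1]^2\cap\bigcap_{n\ge k}\big\{M_n\ge2^{a_n-n^{3/5}}\big\}.
\]
These sets are compact. Computing under the weighted law gives
\[
\E\,\mathsf m\big\{M_n<2^{a_n-n^{3/5}}\big\}\le\exp(-cn^{1/5}),
\]
so $\mathsf m$ is almost surely carried by $\bigcup_kE_k$. Since $\E\|\mathsf m\|=1$, with positive probability there are $A$ and $k$ with $\mathsf v_A(E_k)>0$. Fix such an outcome, outside the null sets met above, and let $E=E_k$.

By \eqref{grad}, each dyadic square of side $2^{-n}$ in $[0,1]^2$ that meets $E$ has $M_n\,dz$-mass at least $2^{-n-o(n)}$. The total mass is bounded in $n$, so there are at most $2^{n+o(n)}$ such squares. Hence $E$ has upper box dimension at most $1$.

If tubes $\eta_i^{(w_i)}$ from either family cover $E$, then
\[
0<\mathsf v_A(E)\le C\sum_iw_i .
\]
So $E$ is not tube null. In particular $\mathcal H^1(E)>0$, and the Hausdorff and box dimensions of $E$ equal $1$. \qed

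\subsection{Proof of Theorem \ref{thm:proj}}

Both statements are local, so we may work on a small disc $B$ that lies in a translate of the unit square. After exchanging the axes if necessary, $|\partial_xF|\le|\partial_yF|$ at the centre of $B$. Use a cut-off function to interpolate between $F$ on $B$ and its affine approximation outside $2B$. If $B$ is small, the level sets of the modified function are graphs $y=f_u(x)$, $u\in\R$. They are all $(\alpha,H)$-graphs for a single $H$, and $f_u(x)$ is Lipschitz in $u$.

\emph{Part (a).} The set $B\cap F^{-1}[u,u+w]$ lies within distance $Cw$ of the graph of $f_u$. For each set $E$ given by Theorem \ref{thm:tubes}, the measure $F_*(\wmu|_{E\cap B})$ therefore has a bounded density. Countably many such sets carry $\wmu|_B$, so $F_*(\wmu|_B)$ is absolutely continuous. For a norm $N$, the set $\{z:u\le N(z-z_0)\le u+w\}$ lies within distance $Cw$ of a convex curve, and the same argument applies.

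\emph{Part (b).} By a partition of unity, we may assume that $\psi$ is supported in $B$. The measure $F_*(\psi\Psi M_n\,dz)$ has density
\[
q_n(u)=\int\phi_u(x)M_n^{f_u}(x)\,dx,\qquad\phi_u=\big(\psi\Psi/|\partial_yF|\big)^{f_u}.
\]
The function $\phi_u(x)$ is jointly $\beta$-H\"older in $(u,x)$ for some $\beta>0$.

Apply Proposition \ref{prop:main} with $\omega(r)=Hr^\alpha$. It holds almost surely for all rational $\alpha$, $H$ and all rational translates of the unit square at once. It gives $L^*_\infty<\infty$ and, by the Borel--Cantelli lemma, $D_n\le C2^{-\delta n}$ with a random $C$. Approximating $\phi_u$ by a step function with about $2^{\delta n/2}$ steps yields
\[
\sup_u|q_{n+1}(u)-q_n(u)|\le C2^{\delta n/2}D_n+C2^{-\beta\delta n/2}L^*_\infty\le C2^{-\delta'n}
\]
for some $\delta'>0$. Hence $q_n$ converges uniformly to a function $q$. By \eqref{couple}, $q$ is the density of $F_*(\psi\wmu)$.

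By \eqref{grad} and \eqref{supM}, $|q_n(u)-q_n(u')|\le C2^{3n}|u-u'|^\beta$. Thus
\[
|q(u)-q(u')|\le C2^{3n}|u-u'|^\beta+C2^{-\delta'n}
\]
for every $n$. Choosing $n$ to balance the two terms shows that $q$ is H\"older continuous. Finally, $q(u)=\int\phi_u\,d\nu_{f_u}$. By Lemma \ref{lem:pos}, this is positive whenever the level set $\{F=u\}$ meets $\{\psi>0\}$. \qed

\end{document}
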